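\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\sfh}{\mathsf{H}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\HMto}{\check{\mathit{HM}}}
\newcommand{\HMfrom}{\widehat{\mathit{HM}}}
\newcommand{\HMbar}{\overline{\mathit{HM}}}
\newcommand{\HMarrow}{\overrightarrow{\mathit{HM}}}

\begin{document}

\title[Null-homologous Lagrangian Klein bottles]%
{Null-homologous Lagrangian Klein bottles\\[4pt] and\\[4pt] real Enriques surfaces}
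\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rational and ruled symplectic $4$-manifolds which contain a
Lagrangian Klein bottle with trivial $\zz_2$-homology class. By a theorem of
Shevchishin, there is no such bottle if $c_1\cdot[\omega]>0$. We show that one
exists if and only if the manifold is a blow-up of $\cp^2$ at $n\geq10$ points
whose reduced vector of areas $(\lambda;\delta_1,\ldots,\delta_n)$ satisfies
$\delta_1+\cdots+\delta_{10}>3\lambda$. The obstruction comes from a comparison
of Seiberg--Witten invariants before and after the Luttinger surgery. The
embeddings come from a real Enriques surface.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{Sh}, Shevchishin proved that the Klein bottle has no Lagrangian
embedding in $\cp^2$. He deduced this from a theorem asserting that a Lagrangian
Klein bottle $K$ in a rational or ruled symplectic $4$-manifold $(X,\omega)$ has
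non-zero class $[K]\in\sfh_2(X,\zz_2)$. The theorem is formulated there for
arbitrary blow-ups of ruled surfaces, but the last step of the proof uses the
inequality
\begin{equation}\label{pos}
c_1(X)\cdot[\omega]>0 .
\end{equation}
Nemirovski \cite{N} gave a second proof, in which \eqref{pos} is the explicit
hypothesis. This hypothesis is a real restriction. It fails on ruled surfaces of
genus at least two with large fibres, and it fails on suitable blow-ups of every
rational or ruled surface.

We find the exact range in which the theorem is true. Recall that a rational
symplectic manifold with $b_2=n+1\geq4$ can be presented as a blow-up of $\cp^2$
in such a way that the area $\lambda$ of the line and the areas $\delta_i$ of
the exceptional spheres satisfy
\[
\delta_1\geq\cdots\geq\delta_n>0,\qquad \lambda\geq\delta_1+\delta_2+\delta_3 .
\]
This \emph{reduced vector} $(\lambda;\delta_1,\ldots,\delta_n)$ is a complete
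invariant of the symplectic manifold, see \cite{KK}.

\begin{thm}[Main Theorem]\label{main}
For a closed rational or ruled symplectic $4$-manifold $(X,\omega)$, not
necessarily minimal, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ contains an embedded Lagrangian Klein bottle $K$ with
$[K]=0\in\sfh_2(X,\zz_2)$.
\item[(ii)] $X$ is rational, $n=b_2(X)-1\geq10$, and the reduced vector satisfies
\[
\delta_1+\cdots+\delta_{10}>3\lambda .
\]
\item[(iii)] $X$ is obtained by symplectic blow-ups, possibly none, from a
rational symplectic manifold $(\bar X,\bar\omega)$ with $b_2(\bar X)=11$ and
$c_1(\bar X)\cdot[\bar\omega]<0$.
\end{enumerate}
\end{thm}

So the conclusion of Shevchishin's theorem holds for every symplectic form on
every blow-up of an irrational ruled surface. It also holds on a rational
manifold whose ten largest blow-ups have total size at most $3\lambda$, however
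negative $c_1\cdot[\omega]$ may be. In all remaining cases it is false. In
particular, the statement in \cite{Sh} does require a hypothesis on $\omega$,
and on $\cp^2\#10\,\overline{\cp}{}^2$ the precise hypothesis is
$c_1\cdot[\omega]\geq0$.

\begin{cor}\label{equal}
The blow-up of $\cp^2$ in $n$ balls of the same size $\delta$ contains a
$\zz_2$-null-homologous Lagrangian Klein bottle if and only if $n\in\{10,11\}$
and $\delta>\frac3{10}\lambda$.
\end{cor}

Indeed, $n\delta^2<\lambda^2$. Hence the vector is reduced for $n\geq10$, and
$\delta<\frac3{10}\lambda$ for $n\geq12$. Some of these examples are K\"ahler.
On the blow-up at ten very general points the class $(19;6,\ldots,6)$ is nef
\cite{Bi}, so that $(13;4,\ldots,4)$ is ample.

The application to projective planes given in \cite{Sh} extends to the new range.

\begin{cor}\label{rp2}
Let $X$ be rational or ruled, and assume that {\rm(ii)} fails. Then two
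transverse embedded Lagrangian copies of $\rp^2$ in $X$ with the same
$\zz_2$-homology class meet in at least three points.
\end{cor}

The argument is that of \cite{Sh}. The number of intersection points is odd, and
Lagrangian surgery at a unique intersection point would produce a Klein bottle
as in (i).

\subsection{Earlier work}
A null-homologous Lagrangian Klein bottle in a bi-elliptic surface was
constructed in \cite{Sh}. The non-triviality of $[K]$ was extended to symplectic
homotopy K3 surfaces with $c_1=0$ by Smirnov \cite{Sm}, and to manifolds with
$c_1\cdot[\omega]=0$ and positive Euler characteristic by Dai, Hao and Ning
\cite{DHN}. Adaloglou and Evans \cite{AE} determined when a given non-zero class
in $S^2\times S^2$ contains a Lagrangian Klein bottle. These papers use the
Luttinger surgery along $K$. From \cite{Sh,N} we take the effect of this surgery
on $\sfh_1(X,\zz_2)$, and from \cite{AE} the idea of obtaining inequalities from
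the exceptional spheres which appear after the surgery.

It is shown in \cite{DHN} that the surgery can change the Kodaira dimension from
$1$ to $2$. In our example it connects the Kodaira dimensions $0$ and $-\infty$.
The example is suggested by the classical degeneration of Enriques surfaces to
Coble surfaces, in which a Lagrangian $\rp^2$ is exchanged for a sphere of
self-intersection $-4$; compare \cite{Go}.

\subsection{Scheme of the proof}
Let $X'$ be the result of the Luttinger surgery along a null-homologous bottle
$K\subset X$. By \cite{Sh,N}, the dimension of $\sfh_1(X',\zz_2)$ is odd, so $X'$
is neither rational nor ruled. Under \eqref{pos} this is already a
contradiction. For irrational ruled $X$ a contradiction follows easily from the
cup product. For rational $X$ there is no contradiction in general, and we have
to compare the exceptional spheres of $X$ and $X'$. The tool for this is
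Theorem~\ref{SW}: the mod $2$ Seiberg--Witten invariants of $X$ and $X'$ agree
on all classes which come from the complement of $K$. It implies that all
exceptional classes of $X'$ except one are also exceptional in $X$. Blowing them
down gives the manifold $\bar X$ in (iii).

For the converse we start on the other side of the surgery. There is a real
Enriques surface which has a real component $\rp^2$ and on which the conjugation
acts on $\sfh^2(\,\cdot\,,\rr)$ as $-1$. A real blow-up turns this component
into a Klein bottle. We show that the surgery along it gives a rational manifold
and makes the bottle null-homologous. Inflation along real curves then reaches
every symplectic class allowed by (ii).

\subsection{Notation}
Symplectic $4$-manifolds are closed and connected. We call one \emph{rational or
ruled} if it is obtained by blow-ups from $\cp^2$ or from an $S^2$-bundle over a
surface, and \emph{rational} if in addition $b_1=0$. We identify $\sfh_2$ with
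$\sfh^2$ by Poincar\'e duality, and write $\omega$ also for the class
$[\omega]$. The canonical class is $\kappa=-c_1$, and
\[
d(\xi)=\tfrac12(\xi^2-\kappa\cdot\xi).
\]
An \emph{exceptional class} is the integral class of an embedded symplectic
sphere of self-intersection $-1$. If $b^+=1$, we put
\[
\calp=\{a\in\sfh^2(X,\rr): a^2>0,\ a\cdot\omega>0\}.
\]
For $a,b\in\overline\calp$ one has $a\cdot b\geq0$, and the inequality is strict
if $a\in\calp$ and $b\neq0$.

\section{Topology of the Luttinger surgery}

\subsection{Symplectic manifolds with \texorpdfstring{$b^+=1$}{b+=1}}
We use the following known facts about a symplectic manifold $(X,\omega)$ with
$b^+=1$.

\begin{enumerate}
\item[(F1)] The set of exceptional classes is invariant under deformations of
$\omega$. Distinct exceptional classes have non-negative intersection, and
pairwise orthogonal ones are represented by disjoint symplectic spheres
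\cite{M1}.

\item[(F2)] If $X$ is neither rational nor ruled, its exceptional classes
$G_1,\ldots,G_r$ are pairwise orthogonal \cite{M2}. The canonical class
$\kappa_0=\kappa-\sum G_j$ of the minimal model satisfies $\kappa_0^2\geq0$ and
$\kappa_0\cdot\omega\geq0$ \cite{Liu}. Thus $\kappa_0\in\overline\calp$.

\item[(F3)] Rationality is preserved by deformations and blow-downs. A rational
manifold with $b_2=n+1\geq3$ is an $n$-fold blow-up of $\cp^2$, and
$\kappa=-3H+\sum E_i$ in the corresponding basis. Cohomologous symplectic forms
on a rational manifold are symplectomorphic. If $X$ is rational and $b_2\leq10$,
then $\kappa\cdot\omega<0$. See \cite{M1,M3,LL2}.
\end{enumerate}

Assume further that $b_1=0$. For $\xi\in\sfh_2(X,\zz)$ let $\frs_\xi$ be the
canonical spin$^c$ structure twisted by $\xi$. We denote by
$\SW_X(\xi)\in\zz_2$ its Seiberg--Witten invariant modulo $2$ in Taubes'
chamber. This chamber is determined by $\calp$. The invariant is zero if
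$d(\xi)<0$. The next facts are Taubes' theorems together with the blow-up and
wall-crossing formulas, see \cite{T1,T2,LL1,LL2}.

\begin{enumerate}
\item[(S1)] $\SW_X(0)=1$. If $\SW_X(\xi)=1$ and $\xi\neq0$, then
$\omega\cdot\xi>0$. Moreover, $\xi$ is represented by a $J$-holomorphic cycle
for generic $J$, and so its real class is a sum of exceptional classes and of
non-zero elements of $\overline\calp$.

\item[(S2)] If $E$ is exceptional and $\xi\cdot E=0$, then
$\SW_X(\xi+E)=\SW_X(\xi)$.

\item[(S3)] If $d(\xi)\geq0$, then $\SW_X(\xi)+\SW_X(\kappa-\xi)=1$.

\item[(S4)] If $\xi\cdot E\geq0$ for all exceptional classes $E$, then
$\SW_X(\xi)$ is the parity of Taubes' invariant $\Gr(\xi)$, which counts
$J$-holomorphic curves in the class $\xi$ through $d(\xi)$ generic points.
\end{enumerate}

\subsection{Homology of the surgery}\label{surgery}
We recall the construction from \cite[\S2]{N}. A Lagrangian Klein bottle
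$K\subset X$ has a Weinstein neighbourhood
\[
N=\big((\rr/2\pi\zz)^2\times D^2\big)\big/\!\sim\,,\qquad
(x,y,r,\theta)\sim(x+\pi,-y,r,-\theta),
\]
where $(r,\theta)$ are polar coordinates in the cotangent fibre. Put
$W=X\setminus\operatorname{int}N$ and $Y=\partial W$. Then $Y$ is the torus
bundle over the circle with monodromy $-1$. Let $m,\mu\in\sfh_1(Y,\zz)$ be the
classes of the $y$-circle and the $\theta$-circle. The \emph{Luttinger surgery}
is the manifold $X'$ obtained by gluing $N$ back to $W$ by the map
$(x,y,\theta)\mapsto(x,y+\theta,\theta)$. It carries a symplectic form $\omega'$
equal to $\omega$ on $W$. The core of the reglued $N$ is a Lagrangian Klein
bottle $K'\subset X'$, and the boundary of a normal disc of $K'$ has class
$\mu+m$.

The following lemma is known; compare \cite{N,AE} and \cite[\S2]{DHN}.

\begin{lem}\label{real}
For $k=1,2$, restriction to $W$ identifies $\sfh^k(X,\rr)$ with
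$\sfh^k(X',\rr)$. This identification preserves the intersection form, the cup
product $\sfh^1\times\sfh^1\to\sfh^2$, and the real classes $\omega$ and
$\kappa$.
\end{lem}

\begin{proof}
We use real coefficients. The groups $\sfh^k(X,W)\cong\sfh_{4-k}(K)$ vanish for
$k=1,2$. Hence restriction to $W$ is bijective on $\sfh^1$ and injective on
$\sfh^2$. Since $\sfh^2(N)=0$, the map $\sfh^2(W,Y)\to\sfh^2(X)$ is onto. So the
image of $\sfh^2(X)$ in $\sfh^2(W)$ is that of $\sfh^2(W,Y)$, and intersection
numbers can be computed in $W$. The same holds for $X'$. Finally, the two
symplectic forms agree on $W$.
\end{proof}

We use this identification without further mention. If $\omega_t$ is a path of
symplectic forms for which $K$ is Lagrangian, the Weinstein neighbourhoods can
be chosen to vary by an isotopy. The surgeries then give a path of symplectic
forms on one manifold $X'$, and the identification does not depend on $t$.

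With integer coefficients, $\sfh_2(X,W)\cong\sfh^2(K)\cong\zz_2$ is generated by
a normal disc. So we have an exact sequence
\begin{equation}\label{seq}
\sfh_2(W,\zz)\to\sfh_2(X,\zz)\xrightarrow{\ \cdot[K]\ }\zz_2
\xrightarrow{\ 1\mapsto\mu\ }\sfh_1(W,\zz)\to\sfh_1(X,\zz)\to0 .
\end{equation}
There is a similar sequence for $(X',K')$, with $\mu+m$ in place of $\mu$. We
call a class in $\sfh_2(X',\zz)$ \emph{even} or \emph{odd} according to its
intersection number with $K'$. The even classes are exactly those which come
from $W$.

The next result holds in every symplectic $4$-manifold. It originates in
\cite{Sh}, and in this generality it is \cite[Corollary 2.3]{N}.

\begin{prop}\label{rank}
If $[K]=0\in\sfh_2(X,\zz_2)$, then
$\dim\sfh_1(X',\zz_2)=\dim\sfh_1(X,\zz_2)+1$.
\end{prop}

For a rational or ruled manifold this dimension is even. Therefore, if $X$ is
rational or ruled and $[K]=0$, then $X'$ is neither rational nor ruled.

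\begin{lem}\label{even}
Let $X$ be rational and $[K]=0$. Then the torsion subgroup of $\sfh_2(X',\zz)$
is $\{0,\tau\}$ with $\tau$ odd, and the image of $\sfh_2(X',\zz)$ in real
homology is $\sfh_2(X,\zz)$. In particular, every $\xi\in\sfh_2(X,\zz)$ has a
unique even lift $\xi'\in\sfh_2(X',\zz)$.
\end{lem}

\begin{proof}
By \eqref{seq}, $\sfh_1(W,\zz)=\zz_2$ and $\sfh_2(W,\zz)$ maps onto
$\sfh_2(X,\zz)$. By Proposition~\ref{rank}, the surjection
$\sfh_1(W,\zz)\to\sfh_1(X',\zz)$ is an isomorphism. Hence the torsion subgroup
of $\sfh_2(X',\zz)$ has order two, and the sequence \eqref{seq} for $X'$ shows
that an odd class exists. The even classes project onto the lattice
$\sfh_2(X,\zz)$. This lattice is unimodular and of full rank, so it is all of
$\sfh_2(X',\zz)/\text{torsion}$. Subtracting from an odd class an even class
with the same projection, we obtain an odd torsion class.
\end{proof}

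\subsection{An example}\label{example}
By the classification of Degtyarev and Kharlamov \cite{DK}, there is an Enriques
surface $Z$ with an antiholomorphic involution $\sigma$ whose fixed set is
\[
\rp^2\ \sqcup\ \#^{11}\rp^2 .
\]
Recall that $\pi_1(Z)=\zz_2$, $b_2(Z)=10$, $b^+(Z)=1$, and the canonical class
of $Z$ is torsion. The fixed set has Euler characteristic $-8$. By the Lefschetz
formula, the trace of $\sigma$ on $\sfh^2(Z,\rr)$ is $-10$, so $\sigma$ acts
there as $-1$.

Fix $n\geq10$. Blow up one point of the first real component and $n-10$ points
of the second. Denote the resulting surface by $M$ and the exceptional curves by
$G_{10}$ and $G_{11},\ldots,G_n$, respectively. Then $b_2(M)=n+1$. The
involution lifts to $M$ and acts as $-1$ on $\sfh^2(M,\rr)$. The first real
component becomes a Klein bottle $K_0$.

We call a $2$-form $\omega$ on $M$ \emph{real} if $\sigma^*\omega=-\omega$. The
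bottle $K_0$ is Lagrangian for every real symplectic form. By averaging, every
K\"ahler class contains a real K\"ahler form, and these forms make up a convex
set. Fix one of them, $\omega_0$. Let $X_n$ be the Luttinger surgery of
$(M,\omega_0)$ along $K_0$, and let $K_n\subset X_n$ be the new Klein bottle.

\begin{prop}\label{ex}
The manifold $X_n$ is rational, and $[K_n]=0\in\sfh_2(X_n,\zz_2)$. It has a
presentation as a blow-up of $\cp^2$ such that, in real homology,
\begin{equation}\label{basis}
G_{10}=-3H+E_1+\cdots+E_{10},\qquad G_j=E_j\quad(j>10).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: homology.} The class of the real blow-up $K_0$ is
$[\rp^2]+[G_{10}]$ modulo $2$, so $K_0\cdot G_{10}$ is odd. By \eqref{seq} for
$(M,K_0)$, the class $\mu$ vanishes in $\sfh_1(W,\zz)$, and
$\sfh_1(W,\zz)=\sfh_1(M,\zz)=\zz_2$.

In $\sfh_1(K_0,\zz_2)$ the class $m$ is the sum of the two one-sided classes.
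One of these is the real part of $G_{10}$, which is contractible in $M$. The
other is a line in $\rp^2$, and it is not contractible in $Z$. Otherwise $\rp^2$
would lift to a totally real projective plane in the covering K3 surface. Such a
plane has odd $\zz_2$-self-intersection, which is impossible in a spin manifold.
So $m$, and with it $\mu+m$, generates $\sfh_1(W,\zz)$.

Now \eqref{seq} for $(X_n,K_n)$ shows that $\sfh_1(X_n,\zz)=0$ and that every
integral class has even intersection with $K_n$. Since all classes in
$\sfh_2(X_n,\zz_2)$ are reductions of integral ones, $[K_n]=0$.

\emph{Step 2: rationality.} By Lemma~\ref{real}, $X_n$ has $b^+=1$, signature
$1-n$, and real canonical class $\kappa=G_{10}+\cdots+G_n$. Suppose that $X_n$
is not rational. Since $b_1=0$, (F2) applies. So
$\kappa=\kappa_0+F_1+\cdots+F_r$, where the $F_i$ are the exceptional classes of
$X_n$ and $\kappa_0\in\overline\calp$.

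Let $\eta\in\calp$ be the pull-back of a K\"ahler class of $Z$. For small
$\varepsilon>0$ the class $\eta-\varepsilon\sum G_j$ contains a real K\"ahler
form on $M$. Hence it is the class of a deformation of the symplectic form of
$X_n$. By (F1) it is positive on each $F_i$, and so $\eta\cdot F_i\geq0$. As
$\eta\cdot\kappa=0$, we get $\eta\cdot\kappa_0\leq0$. This forces $\kappa_0=0$
in real cohomology, and also in integral cohomology because $\sfh_1(X_n,\zz)=0$.
Therefore $r=-\kappa^2=n-9$, and the minimal model of $X_n$ is a spin manifold
of signature $1-n+r=-8$. This contradicts Rokhlin's theorem.

\emph{Step 3: the basis.} The spheres $G_{11},\ldots,G_n$ are disjoint from
$K_0$, so we may assume that they lie in $W$. Blowing them down in $X_n$ gives a
rational manifold with $b_2=11$, which is a tenfold blow-up of $\cp^2$ by (F3).
In the resulting basis $E_j=G_j$ for $j>10$. Comparing the two expressions for
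$\kappa$ gives the formula for $G_{10}$.
\end{proof}

\section{Seiberg--Witten invariants and real curves}

\subsection{Floer homology of the boundary}
We use monopole Floer homology \cite{KM} with coefficients in $\zz_2$. Recall
that the groups $\HMto$ are modules over $R=\zz_2[[U]]$, where $U$ has degree
$-2$, and that they are graded by rational numbers in torsion spin$^c$
structures. Flat $3$-manifolds are studied in \cite[\S37]{KM}. We give a short
proof of the one property that we need.

\begin{lem}\label{floer}
Let $Y$ be the torus bundle with monodromy $-1$, with either orientation, and
let $\frs$ be a torsion spin$^c$ structure on $Y$. Then
$\dim\HMto_j(Y,\frs)\leq1$ for every degree $j$.
\end{lem}

\begin{proof}
We have $\sfh_1(Y,\zz)=\zz\oplus\zz_2^2$, so there are four torsion spin$^c$
structures. Since $b_1(Y)=1$, for each of them $\HMbar(Y,\frs)$ is isomorphic to
$\sfh_*(S^1)\otimes\zz_2[U,U^{-1}]$ up to a shift of degrees \cite[\S35]{KM}.
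The map $\HMbar\to\HMto$ is an isomorphism in all sufficiently high degrees.
Hence the lemma holds for large $j$. It also follows that the dual module
$\HMto(Y)^*$, summed over all spin$^c$ structures, has rank at least $8$ over
$R$. It remains to show that $U$ is surjective on $\HMto(Y)$.

The $x$-circles define a Seifert fibration of $Y$ over $T^2/\{\pm1\}$, with
unnormalised invariants $(\frac12,\frac12,-\frac12,-\frac12)$. Remove the first
exceptional fibre and fill in with the slope $\frac01$ or $\frac11$ instead of
$\frac12$. This gives two Seifert manifolds $Y_0,Y_1$ over the orbifold
$S^2(2,2,2)$ with Euler numbers $\pm\frac12$. They are spherical space forms
whose first homology has order $4$. Since they have positive scalar curvature,
$\HMto(Y_i)^*\cong R^4$ \cite[\S36]{KM}.

The three slopes have pairwise intersection number $\pm1$. So $Y$, $Y_0$ and
$Y_1$ fit into the surgery exact triangle \cite[Theorem 2.4]{KMOS}.
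Consequently $\HMto(Y)^*$ is an extension of a submodule of $R^4$ by a quotient
of $R^4$. As $R$ is a principal ideal domain, $\HMto(Y)^*$ is generated by $8$
elements. Its rank is at least $8$, so it is free. Thus $U$ is injective on
$\HMto(Y)^*$, and therefore surjective on $\HMto(Y)$.
\end{proof}

\subsection{Invariance under the surgery}
We keep the notation of \S\ref{surgery}.

\begin{thm}\label{SW}
Let $K$ be a Lagrangian Klein bottle in a symplectic manifold $X$ with $b^+=1$
and $b_1=0$. Let $\xi\in\sfh_2(X,\zz)$ and $\xi'\in\sfh_2(X',\zz)$ be the images
of a class $\zeta\in\sfh_2(W,\zz)$. Then $\SW_X(\xi)=\SW_{X'}(\xi')$.
\end{thm}

\begin{proof}
By Lemma~\ref{real}, $d(\xi)=d(\xi')=:d$, and we may assume $d\geq0$. The dual
of $\zeta$ lies in $\sfh^2(W,Y;\zz)$. Hence $\frs_\xi$ and $\frs_{\xi'}$ have
the same restriction $\mathfrak t$ to $W$, and each of them restricts to the
canonical structure on the corresponding copy of $N$. The structure
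$\frs=\mathfrak t|_Y$ is torsion and does not depend on $\zeta$. The map
$\sfh^1(N,\zz)\to\sfh^1(Y,\zz)$ is onto. So a spin$^c$ structure on $X$ or $X'$
is determined by its restrictions to $W$ and $N$.

We apply the gluing theorem of Kronheimer and Mrowka in the version for $b^+=1$,
see \cite[\S\S27.3--27.5]{KM}. Remove a ball from $W$ and regard the rest as a
cobordism from $S^3$ to $Y$. The intersection form on the image of
$\sfh^2(W,Y;\rr)$ in $\sfh^2(W,\rr)$ has $b^+=1$. A component of its positive
cone determines a map
\[
\HMarrow(W,\mathfrak t):\HMfrom(S^3)\to\HMto(Y,\frs).
\]
To define it, one excludes reducible solutions by perturbing the equations with
a large multiple of a closed $2$-form which is supported in the interior of $W$
and whose class lies in that component. The gluing theorem says that the
invariant of a closed manifold $W\cup_YN$, in the corresponding chamber, is
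\[
\varphi(\psi_\zeta),\qquad\text{where}\quad
\psi_\zeta=\HMarrow(W,\mathfrak t)(U^d\cdot1).
\]
Here $1$ is the generator of $\HMfrom(S^3)$. The functional
$\varphi:\HMto(Y,\frs)\to\zz_2$ is the map to $\HMto(S^3)$ induced by $N$ minus
a ball, followed by the projection to the lowest degree.

By Lemma~\ref{real}, the cones $\calp$ of $X$ and $X'$ coincide. So one choice
of the component gives Taubes' chamber on both manifolds. We obtain
\[
\SW_X(\xi)=\varphi(\psi_\zeta),\qquad \SW_{X'}(\xi')=\varphi'(\psi_\zeta),
\]
where $\varphi$ and $\varphi'$ correspond to the two ways of attaching $N$.
These functionals do not depend on $\zeta$.

The degree of a cobordism map between given $3$-manifolds is determined by
$c_1^2$, the Euler characteristic and the signature \cite[\S28.3]{KM}. All three
numbers vanish for both copies of $N$. Hence there is a single degree $j$ such
that $\varphi$ and $\varphi'$ vanish in all other degrees. Taking $\zeta=0$ and
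using (S1) for $X$ and $X'$, we see that $\varphi\neq0$ and $\varphi'\neq0$. By
Lemma~\ref{floer}, the space $\HMto_j(Y,\frs)$ has at most one non-zero
functional. Thus $\varphi=\varphi'$.
\end{proof}

\subsection{Real symplectic forms on the blown-up Enriques surface}
We return to the surface $(M,\sigma,\omega_0)$ of \S\ref{example}. Call a real
symplectic form \emph{admissible} if it is joined to $\omega_0$ by a path of
real symplectic forms. The intersection form of $Z$ is even. So, by (F1) and
(F2), the exceptional classes of an admissible form are exactly
$G_{10},\ldots,G_n$. Consider the open convex cone
\[
\calc=\{\alpha\in\calp:\ \alpha\cdot G_j>0\text{ for }j=10,\ldots,n\}.
\]

\begin{prop}\label{cone}
Every class in $\calc$ contains an admissible form.
\end{prop}

The proof is an equivariant version of the inflation argument of
\cite{M3,LL2}. For real rational manifolds such a technique was developed by
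Kharlamov and Shevchishin \cite{KS}. We first produce the curves.

\begin{lem}\label{curve}
Let $\omega$ be admissible and let $\beta\in\calc$ be rational. Then a positive
multiple of $\beta$ is represented by a connected, embedded, $\sigma$-invariant,
$\omega$-symplectic surface.
\end{lem}

\begin{proof}
Choose an integral class which projects to a positive multiple of $\beta$, and
let $B$ be $4k$ times this class, with $k$ large. Then $\sigma_*B=-B$ in
integral homology, the number $d(B)$ is positive and even, and
$\omega\cdot(\kappa-B)<0$. By (S1) and (S3), $\SW_M(B)=1$. By (S4), $\Gr(B)$ is
odd.

Let $\Omega\subset M$ consist of $d(B)/2$ pairs of non-real points interchanged
by $\sigma$. Let $J$ be generic among the $\omega$-compatible almost complex
structures with $\sigma^*J=-J$. For an irreducible $J$-curve $C$, let
$\nu(C)\geq0$ be the difference between its arithmetic and geometric genus. It
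vanishes exactly when $C$ is embedded, and the expected dimension of the moduli
space at $C$ is $2(d(C)-\nu(C))$. We claim that
\begin{equation}\label{count}
d(C)-\nu(C)\geq\#(C\cap\Omega).
\end{equation}
If $\sigma C\neq C$, then $J$ can be perturbed freely in a small ball which
meets $C$ and whose mirror image misses $C$. So the usual transversality
argument applies. It shows that $C$ is a regular point of the moduli space of
curves through $C\cap\Omega$, and each point imposes two conditions. If
$\sigma C=C$, we use equivariant transversality, see \cite[\S1]{W} and
\cite{KS}. The invariant curves form a manifold of half the expected dimension,
and each pair of conjugate points imposes two conditions. In both cases we
obtain \eqref{count}.

In particular $d(C)\geq0$. By the adjunction formula, $C$ is then either an
exceptional sphere or has $C^2\geq0$. In either case $B\cdot C>0$.

Now let $\sum m_iC_i$ be any $J$-holomorphic cycle in the class $B$ which
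contains $\Omega$, with distinct irreducible $C_i$. Expanding both sides, one
checks that
\[
2d(B)-\sum_i2d(C_i)=\sum_i(m_i-1)\big(B\cdot C_i+2d(C_i)\big)
+\sum_{i\neq j}m_j\,C_i\cdot C_j .
\]
By \eqref{count}, the left-hand side is at most $-2\sum\nu(C_i)$. Every term on
the right is non-negative. It follows that all $m_i=1$ and that the $C_i$ are
embedded and pairwise disjoint. Then $C_i^2=B\cdot C_i>0$, and since $b^+=1$
there is only one component. So every cycle in the class $B$ through $\Omega$ is
a connected embedded curve.

The involution $\sigma$ permutes these curves. Suppose that none of them is
invariant. Then all of them are regular. We have excluded all degenerations, so
by Gromov compactness they are finite in number, and this number does not change
under a small perturbation of $(J,\Omega)$, real or not. It is therefore
congruent to $\Gr(B)$ modulo $2$, and hence odd. But a free involution cannot
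act on a set of odd cardinality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cone}]
Let $\omega$ be admissible and let $C$ be a surface given by
Lemma~\ref{curve}. By the equivariant symplectic neighbourhood theorem, $C$ has
an invariant tubular neighbourhood, with projection $\pi$ onto $C$, in which
\[
\omega=\pi^*\omega_C+d(\rho\gamma)=(1-a\rho)\,\pi^*\omega_C+d\rho\wedge\gamma .
\]
Here $\omega_C=\omega|_C$, the function $\rho$ is half the squared radius, and
$\gamma$ is a connection form with $d\gamma=-a\,\pi^*\omega_C$. The constant $a$
is positive because $C^2>0$. Moreover, $\sigma^*\rho=\rho$ and
$\sigma^*\gamma=-\gamma$. Take a non-increasing function $f(\rho)$ which equals
$1/2\pi$ near $0$ and vanishes near the boundary of the neighbourhood. Then
\[
\vartheta=-d(f\gamma)=af\,\pi^*\omega_C-f'\,d\rho\wedge\gamma
\]
extends to a smooth closed real form on $M$ dual to $C$, and $\omega+t\vartheta$
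is symplectic for all $t\geq0$. We conclude that the set of classes of
admissible forms is stable under adding $t\beta$, for any $t\geq0$ and any
rational $\beta\in\calc$.

Given $\alpha\in\calc$, choose $\varepsilon>0$ with
$\alpha-\varepsilon\omega_0\in\calc$. Since $\calc$ is open, this class is a
positive linear combination of finitely many rational classes in $\calc$. Adding
the summands to $\varepsilon\omega_0$ one at a time, we reach $\alpha$.
\end{proof}

\section{Proof of the main result}

\subsection{Exceptional spheres after the surgery}
In this subsection $X$ is rational or ruled, and $K\subset X$ is a Lagrangian
Klein bottle with $[K]=0$. By Lemma~\ref{real} and Proposition~\ref{rank}, the
manifold $X'$ has $b^+=1$ and is neither rational nor ruled. Let
$G_1,\ldots,G_r$ be its exceptional classes, and let $e_1,\ldots,e_r$ be their
images in real homology. By (F2), they are pairwise orthogonal and
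\begin{equation}\label{kappa}
\kappa=\kappa_0+e_1+\cdots+e_r,\qquad\kappa_0\in\overline\calp .
\end{equation}

\begin{lem}\label{irr}
The manifold $X$ is rational.
\end{lem}

\begin{proof}
Otherwise $X$ is a blow-up of a sphere bundle over a surface of positive genus.
The fibre class $F$ lies in $\overline\calp$ and satisfies $\kappa\cdot F=-2$.
It is the cup product of two classes in $\sfh^1(X,\rr)$. By Lemma~\ref{real}, it
is such a product on $X'$ as well, so it vanishes on every sphere in $X'$. Now
\eqref{kappa} gives $\kappa\cdot F=\kappa_0\cdot F\geq0$, a contradiction.
\end{proof}

Thus Lemma~\ref{even} applies, and each $e_j$ lies in $\sfh_2(X,\zz)$.
Theorem~\ref{SW} says that $\SW_X(\xi)=\SW_{X'}(\xi')$ for \emph{every}
$\xi\in\sfh_2(X,\zz)$, where $\xi'$ is the even lift of $\xi$.

\begin{prop}\label{exc}
If $G_j$ is even, then $e_j$ is an exceptional class of $X$. At most one of the
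classes $G_j$ is odd.
\end{prop}

\begin{proof}
Put $\eta=\omega+\sum_j(\omega\cdot e_j)\,e_j$. Then $\eta\cdot e_j=0$ for all
$j$, and $\eta^2=\eta\cdot\omega\geq\omega^2$, so that $\eta\in\calp$.

Let $E$ be an exceptional class of $X$. By (S1) and (S2), $\SW_X(E)=1$, and
hence $\SW_{X'}(E')=1$. By (S1) for $X'$, the class $E$ is a sum of classes
$e_j$ and of elements of $\overline\calp$. Therefore $\eta\cdot E\geq0$.

Next we prove the following.
\begin{itemize}
\item[$(*)$] If $\SW_X(\xi)=1$, $\eta\cdot\xi=0$ and $\xi\cdot e_j<0$, then
$e_j$ is an exceptional class of $X$.
\end{itemize}
Decompose $\xi$ by (S1) for $X$. The class $\eta$ is non-negative on the
exceptional summands and positive on the others. So all summands are exceptional
classes of $X$ orthogonal to $\eta$. One of them, say $E$, has
$E\cdot e_j\leq-1$, and then $(E-e_j)^2\geq0$. The intersection form is negative
definite on $\eta^\perp$, and therefore $E=e_j$. This proves $(*)$.

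If $G_j$ is even, then $\SW_X(e_j)=\SW_{X'}(G_j)=1$. The first assertion follows
from $(*)$ with $\xi=e_j$.

Suppose that two of the classes, say $G_1$ and $G_2$, are odd. Then $G_1+G_2$ is
even, so by (S2)
\[
\SW_X(e_1+e_2)=\SW_{X'}(G_1+G_2)=1 .
\]
By $(*)$, the class $e_1$ is exceptional in $X$, and hence $\SW_X(e_1)=1$. On
the other hand, the even lift of $e_1$ is $G_1+\tau$. The class $\tau$ is
non-zero and has zero area, so (S2) and (S1) give
\[
\SW_X(e_1)=\SW_{X'}(G_1+\tau)=\SW_{X'}(\tau)=0 .
\]
This contradiction proves the second assertion.
\end{proof}

\subsection{Proof of the Main Theorem}\mbox{}

\smallskip\noindent
(i)$\Rightarrow$(iii). By Lemma~\ref{irr}, $X$ is rational. By
Proposition~\ref{exc} and (F1), the classes $e_j$ with $G_j$ even are
represented by disjoint exceptional spheres in $X$. Blow them down, and call the
resulting rational manifold $(\bar X,\bar\omega)$. Let $\bar\kappa$ be its
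canonical class. Let $b$ be the second Betti number of the minimal model of
$X'$. This model has $b_1=0$ and $b^+=1$, so $10-b=\kappa_0^2\geq0$.

If no $G_j$ were odd, we would have $b_2(\bar X)=b\leq10$ and
$\bar\kappa\cdot\bar\omega=\kappa_0\cdot\omega\geq0$, contrary to (F3). So
exactly one of them, say $G_1$, is odd. Then $b_2(\bar X)=b+1\leq11$, and
\[
\bar\kappa\cdot\bar\omega=\kappa_0\cdot\omega+e_1\cdot\omega>0 .
\]
By (F3) again, $b_2(\bar X)=11$.

\smallskip\noindent
(iii)$\Rightarrow$(ii). Clearly $X$ is rational and $n\geq10$. Write
$\omega=\lambda H-\sum\delta_iE_i$ in reduced form. We first check that an
exceptional class $E=aH-\sum m_iE_i$ different from all $E_i$ has area at least
$\delta_3$. By (F1) we have $m_i\geq0$, and then $a\geq1$ because the area is
positive. The equalities $E^2=\kappa\cdot E=-1$ read $\sum m_i^2=a^2+1$ and
$\sum m_i=3a-1$. The first one gives $m_i\leq a$. Hence
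\[
\sum m_i\delta_i\leq a\delta_1+a\delta_2+(a-1)\delta_3\leq a\lambda-\delta_3,
\]
as claimed.

It follows that any $n-10$ distinct exceptional classes have total area at least
$\delta_{11}+\cdots+\delta_n$. Apply this to the classes contracted by
$X\to\bar X$. We obtain
\[
0<\bar\kappa\cdot\bar\omega\leq\kappa\cdot\omega-(\delta_{11}+\cdots+\delta_n)
=\delta_1+\cdots+\delta_{10}-3\lambda .
\]

\smallskip\noindent
(ii)$\Rightarrow$(i). Take the manifolds $M$ and $X_n$ of \S\ref{example}, with
the basis of Proposition~\ref{ex}. Using the reduced vector of $(X,\omega)$, put
\[
\alpha=\lambda H-\sum_{i=1}^n\delta_iE_i\in\sfh^2(X_n,\rr)=\sfh^2(M,\rr).
\]
We have $\alpha^2=\omega^2>0$ and $\alpha\cdot H>0$, so $\alpha\in\calp$. By
\eqref{basis},
\[
\alpha\cdot G_{10}=\delta_1+\cdots+\delta_{10}-3\lambda>0,\qquad
\alpha\cdot G_j=\delta_j>0\quad(j>10).
\]
Thus $\alpha\in\calc$, and Proposition~\ref{cone} gives an admissible form on
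$M$ in the class $\alpha$. The bottle $K_0$ is Lagrangian along the whole path
joining this form to $\omega_0$. So the surgery yields a symplectic form
$\omega_\alpha$ on $X_n$ in the class $\alpha$ for which $K_n$ is Lagrangian. By
Proposition~\ref{ex}, $[K_n]=0$.

Both $X_n$ and $X$ are $n$-fold blow-ups of $\cp^2$, so there is a
diffeomorphism between them which matches the two bases. It takes $\alpha$ to
the class of $\omega$. By (F3), $(X_n,\omega_\alpha)$ is symplectomorphic to
$(X,\omega)$, and the image of $K_n$ is the required Klein bottle. \qed

\end{document}
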